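\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BT}{\mathbb T}
\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BV}{\mathbb V}
\newcommand{\BX}{\mathbb X}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bT}{\mathbf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\dv}{div}
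\DeclareMathOperator{\DV}{Div}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}
\title{A short proof of the existence of periodic solutions\\ for free boundary problems of the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eiter, Kyed and Shibata on time-periodic motions of a viscous drop with surface tension, in the full range $2/p+N/q<1$. A change of variables makes the divergence, kinematic and volume conditions linear. Subtracting an explicit steady flow then turns the linearized problem into a compact perturbation of the Stokes problem without surface tension, and the inverse function theorem applies. We also show that their two-phase theorem fails as stated, because the drop can drift, and we prove a corrected version by the same method.
\end{abstract}

\section{Introduction}

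We study a drop of viscous incompressible fluid which is held together by surface tension and driven by a small periodic force. Periodic Navier--Stokes flows in fixed domains have been investigated since Serrin \cite{Se}; the introduction of \cite{EKS2} surveys the available methods. For a drop near a ball, global solutions of the initial value problem were constructed by Solonnikov \cite{So} and, for two fluids, by K\"ohne, Pr\"uss and Wilke \cite{KPW}.

The periodic problem was treated by Eiter, Kyed and Shibata \cite{EKS}, whose proof is the only one we know of. It starts from $\CR$-bounded solution operators for the resolvent problem with surface tension. These are transferred to the torus at high frequencies, while the low frequencies and the stationary part are handled separately. The nonlinear terms are then computed, partly in local coordinates, and estimated one at a time. Our proof needs none of these steps. The only result on the Stokes equations that we quote is maximal regularity for the initial value problem \emph{without} surface tension (Theorem~\ref{thm:quoted}).

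\subsection{One-phase problem}

Let $N\ge2$ and $\BT=\BR/2\pi\mathbb Z$. The fluid fills an unknown domain $\Omega_t\subset\BR^N$, $t\in\BT$. Its boundary $\Gamma_t$ has outer normal $n_t$, normal velocity $V_{\Gamma_t}$, and curvature $H$ defined by $Hn_t=\Delta_{\Gamma_t}x$. Given constants $\mu,\sigma>0$, we write $\bD(u)=\nabla u+(\nabla u)^\top$ and $\bT(u,\fp)=\mu\bD(u)-\fp I$. The equations are
\begin{equation}\label{one}
\left\{\begin{aligned}
&\pd_tu+u\cdot\nabla u-\DV\bT(u,\fp)=f,\qquad \dv u=0&&\text{in }\Omega_t,\\
&\bT(u,\fp)n_t=\sigma Hn_t,\qquad V_{\Gamma_t}=u\cdot n_t&&\text{on }\Gamma_t.
\end{aligned}\right.
\end{equation}
Let $B_R$ and $S_R$ be the ball and the sphere of radius $R$ about the origin. Let $\CR$ be the space of rigid motions $b+Ax$, where $b\in\BR^N$ and $A\in\mathfrak{so}(N)$. We denote the norm of $f$ in $L_p(\BT,L_q)$ by $\|f\|$.

\begin{thm}\label{thm:one}
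Let $1<p,q<\infty$ and $2/p+N/q<1$, and let $D$ be a domain with $\overline D\subset B_R$. There are $\epsilon,C>0$ with the following property. Suppose that $f\in L_p(\BT,L_q(\BR^N)^N)$ vanishes outside $D$, that $\|f\|\le\epsilon$, and that
\begin{equation}\label{orth}
\int_\BT\int_Df\cdot\eta\,dx\,dt=0\qquad\text{for all }\eta\in\CR.
\end{equation}
Then there exist
\begin{equation}\label{reg}
\begin{aligned}
X&\in L_p(\BT,H^3_q(B_R)^N)\cap H^1_p(\BT,H^2_q(B_R)^N),\\
\tilde u&\in L_p(\BT,H^2_q(B_R)^N)\cap H^1_p(\BT,L_q(B_R)^N),\qquad \tilde\fp\in L_p(\BT,H^1_q(B_R))
\end{aligned}
\end{equation}
such that each $X(\cdot,t)$ is injective and $\Omega_t=X(B_R,t)$, $u=\tilde u\circ X^{-1}$, $\fp=\tilde\fp\circ X^{-1}$ solve \eqref{one}. Moreover, $|\Omega_t|=|B_R|$, the barycenter $\xi(t)$ of $\Omega_t$ has mean zero over $\BT$, and
\[
X(y,t)=y+R^{-1}\rho(y,t)y+\xi(t)\qquad(y\in S_R)
\]
with a function $\rho$ satisfying
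\begin{equation}\label{est}
\begin{aligned}
&\|\tilde u\|_{L_p(\BT,H^2_q(B_R))}+\|\pd_t\tilde u\|_{L_p(\BT,L_q(B_R))}+\|\rho\|_{L_p(\BT,W^{3-1/q}_q(S_R))}\\
&\qquad+\|\pd_t\rho\|_{L_p(\BT,W^{2-1/q}_q(S_R))}+\|\pd_t\rho\|_{L_\infty(\BT,W^{1-1/q}_q(S_R))}\le C\|f\|.
\end{aligned}
\end{equation}
\end{thm}

This is \cite[Theorem 1]{EKS}; we refer to the arXiv version throughout. As in the proof given there, the map $X$ depends on $f$, and the hypothesis ``$D\subset B_R$'' means $\overline D\subset B_R$. Remark~\ref{rem:D} shows that the latter cannot be relaxed. The determinant which \cite{EKS} requires to be nonzero is a Gram determinant of a basis of $\CR$, so it is automatically positive.

\subsection{Two-phase problem}

Let $\Omega\supset\overline{B_R}$ be a smooth bounded domain. It contains a drop $\Omega_{+t}$ with boundary $\Gamma_t$, surrounded by a second fluid in $\Omega_{-t}=\Omega\setminus\overline{\Omega_{+t}}$. The viscosity is $\mu=\mu_\pm>0$ in $\Omega_{\pm t}$, and $\jump{\cdot}$ denotes the inner trace minus the outer trace. The equations are
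\begin{equation}\label{two}
\left\{\begin{aligned}
&\pd_tu+u\cdot\nabla u-\DV\bT(u,\fp)=f,\qquad\dv u=0&&\text{in }\Omega_{\pm t},\\
&\jump{\bT(u,\fp)}n_t=\sigma Hn_t,\qquad\jump u=0,\qquad V_{\Gamma_t}=u\cdot n_t&&\text{on }\Gamma_t,\\
&u=0&&\text{on }\pd\Omega.
\end{aligned}\right.
\end{equation}
According to \cite[Theorem 3]{EKS}, every small $f$ produces a periodic solution with $\Gamma_t$ close to $S_R$. This is not so. The barycenter is defined there as a primitive of the mean velocity of the drop, and nothing forces that primitive to be periodic.

\begin{prop}\label{prop:no}
Let $L>R$ and $\overline{B_L}\subset\Omega$. There are arbitrarily small time-independent forces $f\in C_0^\infty(\Omega)^N$ for which \eqref{two} has no periodic solution that has the regularity \eqref{reg} in each phase and satisfies $\overline{\Omega_{+t}}\subset B_L$ for all $t$.
\end{prop}

The statement becomes true if a constant force holds the drop in place.

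\begin{thm}\label{thm:two}
Let $p,q$ be as in Theorem~\ref{thm:one}. There are $\epsilon,C>0$ such that for every $f\in L_p(\BT,L_q(\Omega)^N)$ with $\|f\|\le\epsilon$ there is a vector $a\in\BR^N$, $|a|\le C\|f\|$, for which \eqref{two} with the force $f+a1_{\Omega_{+t}}$ has a periodic solution. It is parametrized by diffeomorphisms $X(\cdot,t)$ of $\Omega$ with $X=y+R^{-1}\rho y$ on $S_R$, and \eqref{reg} and \eqref{est} hold on both $B_R$ and $\Omega\setminus\overline{B_R}$. The drop has volume $|B_R|$, and its barycenter has mean zero. If $\Omega=-\Omega$ and $f(-x,t)=-f(x,t)$, one can take $a=0$.
\end{thm}

Theorem~\ref{thm:one} does not depend on any of the two-phase subsections below.

\medskip\noindent
{\bf Method.} We describe the boundary by the $N$-th power of its radius and move the velocity by the Piola transform. Then only the momentum and stress equations remain nonlinear, and they are smooth because their coefficients lie in a Banach algebra. In the linearized problem we subtract an explicit steady flow that carries the capillary stress. What remains, up to compact terms, is the Stokes problem without surface tension and a transport equation that can be integrated along rays. So the linearization has index zero, and one energy identity settles all frequencies at once.

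Several ingredients are borrowed. Beale \cite{Be} used the Piola transform for viscous free surfaces, and the square of the radius is a familiar unknown for planar vortex patches. The steady flow is a case of Lamb's solution \cite{La}. That a drop without inertia obeys a first-order parabolic equation is known from G\"unther and Prokert \cite{GP}. Treating the nonlinearity as an analytic map follows Pr\"uss and Simonett \cite{PS}. From \cite{EKS} we take the idea of adding a finite-dimensional force and removing it afterwards by the balance of momentum.

\medskip\noindent
{\bf Further notation.} Rescaling $x$ only changes $\mu$ and $\sigma$, so we assume $R=1$ and write $B=B_1$, $S=S_1$. The outer normal of $S$ at $y$ is $y$. We put $\Lambda=y\cdot\nabla$ and $\nabla_S=\nabla-y\Lambda$; on $S$ the latter is the tangential gradient, and $\dv_S$, $\Delta_S$ are the corresponding divergence and Laplacian. Note that $p>2$ and $q>N$. We use the following spaces of functions on $B\times\BT$:
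\begin{gather*}
\BF=L_p(\BT,L_q),\qquad\BP=L_p(\BT,H^1_q),\qquad\BG=\BP\cap H^{1/2}_p(\BT,L_q),\\
\BE=L_p(\BT,H^2_q)\cap H^1_p(\BT,L_q),\qquad\BA=L_p(\BT,H^2_q)\cap H^1_p(\BT,H^1_q).
\end{gather*}
Let $\BB$ be the space of traces on $S\times\BT$ of the fields $G+hy$ with $G\in\BG^N$ and $h\in\BP$. It is a Banach space under the quotient norm. With $\Subset$ denoting compact embedding, we have the standard facts
\begin{equation}\label{emb}
\BE\Subset C(\BT,C^1(\overline B)),\qquad\BE\Subset\BG,\qquad\nabla:\BE\to\BG^N\text{ is bounded}.
\end{equation}
The first follows from the trace embedding $\BE\subset C(\BT,B^{2-2/p}_{q,p})$, the inequality $2-2/p-N/q>1$ and the Arzel\`a--Ascoli theorem. The second follows from the Aubin--Lions lemma and interpolation in $t$. The third is the mixed derivative theorem (see \cite{PS}).

Leibniz's rule, \eqref{emb} and $H^1_q\subset L_\infty$ show that $\BA$ is a Banach algebra which acts boundedly by multiplication on $\BF$, $\BP$, $\BE$ and $H^1_p(\BT,L_q)$. By complex interpolation it also acts on $\BG$.

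\section{Linearization principle}

\subsection{One-phase problem}

Fix a ball $B'=B_s$ with $s<1$ and $\overline D\subset B'$. Fix a radial $\chi\in C_0^\infty(\BR^N)$ that equals one near $S$ and vanishes on $B'$. Put
\begin{align*}
\BV&=\{v\in\BE^N\mid\dv v=0\},\\
\BH&=\{\phi\in L_p(\BT,H^3_q(B))\cap H^1_p(\BT,H^2_q(B))\mid\Delta\phi=0,\ \phi(0,t)=0\},\\
\BX&=\{(v,\phi)\in\BV\times\BH\mid\pd_t\phi=v\cdot y\text{ on }S\}.
\end{align*}
For $\phi\in\BH$ we have $\phi,\nabla\phi\in\BA$, and $\int_S\phi=0$ by the mean value property. For small $(v,\phi)\in\BX$ define
\begin{equation}\label{change}
r=(1+N\chi\phi)^{1/N},\quad\Phi=ry,\quad K=(\pd_j\Phi_i)_{i,j},\quad J=\det K,\quad U=J^{-1}Kv.
\end{equation}
Both $r$ and $\nabla r=r^{1-N}\nabla(\chi\phi)$ lie in $\BA$. By \eqref{emb}, $\Phi(\cdot,t)$ is $C^2$-close to the identity, so it is a diffeomorphism of $B$ onto a domain $\Omega_t$. It equals the identity on $B'$, and $\Gamma_t=\pd\Omega_t$ is the radial graph of $r|_S$.

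\begin{lem}\label{lem:geo}
The field $u=U\circ\Phi^{-1}$ satisfies $\dv u=0$ in $\Omega_t$ and $V_{\Gamma_t}=u\cdot n_t$ on $\Gamma_t$. Moreover, $|\Omega_t|=|B|$.
\end{lem}

\begin{proof}
Piola's identity gives $(\dv u)\circ\Phi=J^{-1}\dv v=0$. For $y\in S$, the vector $\nu=JK^{-\top}y$ is normal to $\Gamma_t$ at $\Phi(y,t)$, and $U\cdot\nu=v\cdot y$. Since $Ky=(r+\Lambda r)y$ and $J=r^{N-1}(r+\Lambda r)$, we have $JK^{-1}y=r^{N-1}y$. Hence $\pd_t\Phi\cdot\nu=r^{N-1}\pd_tr=\pd_t\phi=v\cdot y$, which is the kinematic condition. Finally, $|\Omega_t|=N^{-1}\int_S(1+N\phi)=|B|$.
\end{proof}

Let $\nabla_\Phi=K^{-\top}\nabla$, and let $\bD_\Phi$ be $\bD$ with $\nabla$ replaced by $\nabla_\Phi$. The curvature of a radial graph, as a function of $y\in S$, is
\begin{equation}\label{curv}
H=\frac1r\dv_S\frac{\nabla_Sr}{\omega}-\frac{N-1}{\omega},\qquad\omega=(r^2+|\nabla_Sr|^2)^{1/2}.
\end{equation}
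For $\pi\in\BP$ and $m\in\CR$ we define $\CN(v,\phi,\pi,m)=(\CN_1,\dots,\CN_4)$ by
\begin{align*}
\CN_1&=\pd_tU+(U-\pd_t\Phi)\cdot\nabla_\Phi U-\mu(\nabla_\Phi\cdot\nabla_\Phi)U+\nabla_\Phi\pi+1_{B'}m,\\
\CN_2&=\mu K^\top\bD_\Phi(U)K^{-\top}y-\bigl(\pi+\sigma(H+N-1)\bigr)y\qquad\text{on }S,\\
\CN_3&=\int_\BT\int_{\Omega_t}x\,dx\,dt=\frac1{N+1}\int_\BT\int_Sr^{N+1}y,\qquad
\CN_4=\int_\BT\int_B(v\otimes y-y\otimes v).
\end{align*}
Put $\fp=(\pi+\sigma(N-1))\circ\Phi^{-1}$. The equation $\CN_2=0$ is the stress condition $\bT(u,\fp)\nu=\sigma H\nu$ multiplied by $J^{-1}K^\top$. So, by the chain rule and Lemma~\ref{lem:geo}, the equations $\CN_1=F$ and $\CN_2=0$ say that $(\Omega_t,u,\fp)$ solves \eqref{one} with the force $F\circ\Phi^{-1}-1_{B'}m$. The following theorem is proved in Sections~\ref{sec:non}--\ref{sec:last}.

\begin{thm}\label{thm:fixed}
For every sufficiently small $F\in\BF^N$, the equation $\CN(v,\phi,\pi,m)=(F,0,0,0)$ has exactly one solution in a fixed neighborhood of zero in $\BX\times\BP\times\CR$. It depends continuously on $F$, and its norm is at most $C\|F\|$.
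\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Every solution of \eqref{one} satisfies
\begin{equation}\label{balance}
\frac d{dt}\int_{\Omega_t}x\,dx=\int_{\Omega_t}u\,dx,\qquad
\frac d{dt}\int_{\Omega_t}u\cdot\eta\,dx=\int_{\Omega_t}f\cdot\eta\,dx\quad(\eta\in\CR).
\end{equation}
This follows from the transport theorem, because $\bD(\eta)=0$ and $\int_{\Gamma_t}Hn_t\cdot\eta=-\int_{\Gamma_t}\dv_{\Gamma_t}\eta=0$. In particular the motion of the barycenter is known in advance, and we can work in a frame that moves with it.

By \eqref{orth} there is a unique $\xi\in H^2_p(\BT)^N$ with mean zero and $|B|\xi''=\int_Df\,dx$. Its norm is at most $C\|f\|$. For small $\epsilon$, the field $g(x,t)=f(x+\xi(t),t)$ vanishes outside $B'$. Apply Theorem~\ref{thm:fixed} to $F=g-\xi''$. Since $\Phi$ is the identity on $B'$, we have $F\circ\Phi^{-1}=g-\xi''$. Thus we obtain a periodic solution $(\Omega_t,u,\fp)$ of \eqref{one} with the force $g-\xi''-1_{B'}m$, where $m=b+Ax$.

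We claim that $m=0$. Let $\beta(t)=\int_{\Omega_t}x\,dx$. Taking $\eta$ constant in \eqref{balance} gives
\[
\beta''=\int_{B'}g\,dx-|B|\xi''-|B'|b=-|B'|b.
\]
By periodicity $b=0$ and $\beta$ is constant, so $\beta=0$ because $\CN_3=0$. Now take $\eta=Ax$ and integrate over $\BT$. Using $\beta=0$ and \eqref{orth}, we find
\[
2\pi\int_{B'}|Ax|^2dx=\int_\BT\int_Df\cdot A(x-\xi)\,dx\,dt=-|B|\int_\BT\xi''\cdot A\xi\,dt=|B|\int_\BT\xi'\cdot A\xi'\,dt=0.
\]
Hence $A=0$.

It follows that $u(x-\xi,t)+\xi'$ and $\fp(x-\xi,t)$ solve \eqref{one} with the force $f$ on the domain $\Omega_t+\xi(t)$, whose barycenter is $\xi(t)$. The theorem therefore holds with
\[
X=\Phi+\xi,\qquad\tilde u=U+\xi',\qquad\tilde\fp=\pi+\sigma(N-1),\qquad\rho=r|_S-1.
\]
Indeed, \eqref{reg} and \eqref{est} follow from the bounds for $r-1$ and $\nabla r$ in $\BA$ and for $v$ in $\BE^N$. For the last term of \eqref{est}, note that $\pd_t\rho$ is the trace of $r^{1-N}v\cdot y\in\BE\subset L_\infty(\BT,H^1_q)$.
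\end{proof}

\subsection{Two-phase problem}

Let $\Omega_-=\Omega\setminus\overline B$. The spaces $\BF,\BP,\BE$ are now taken piecewise on $B$ and $\Omega_-$, and pressures are taken modulo functions of $t$ alone. The definition of $\BV$ includes $\jump v=0$ and $v|_{\pd\Omega}=0$. The spaces $\BH$ and $\BB$ are unchanged; by reflection, $\BB$ also contains the corresponding traces from $\Omega_-$.

Take $\chi$ supported in a thin shell about $S$. Extend $\phi$ across $S$ by a higher order reflection along rays that is bounded on $H^k_q$ for $k\le3$. Then \eqref{change} defines diffeomorphisms of $\Omega$. Since $K$ is continuous across $S$, we have $\jump U=0$, and Lemma~\ref{lem:geo} still holds.

In the definition of $\CN$ we now take $m\in\BR^N$, replace $B'$ by $B$, and omit $\CN_4$. In $\CN_2$ we replace $\mu\bD_\Phi(U)$ and $\pi$ by their jumps. With $\fp=(\pi+\sigma(N-1)1_B)\circ\Phi^{-1}$, the equations $\CN_1=F$, $\CN_2=0$ mean \eqref{two} with the force $F\circ\Phi^{-1}-m1_{\Omega_{+t}}$. We shall see that Theorem~\ref{thm:fixed} holds for this $\CN$ as well.

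\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Phi_F$ be the map obtained from Theorem~\ref{thm:fixed}. On the ball $\|F\|\le2\|f\|$, the map $F\mapsto\Phi_F\in C(\BT,C^1(\overline\Omega)^N)$ is continuous, and by \eqref{emb} its range has compact closure. This closure consists of diffeomorphisms near the identity. On it we have $\|f\circ\Phi\|\le2\|f\|$, and $\Phi\mapsto f\circ\Phi\in\BF^N$ is continuous, as one sees by approximating $f$ by continuous functions. Schauder's theorem gives an $F$ with $F=f\circ\Phi_F$. We take $a=-m$, $X=\Phi_F$ and $\tilde u=U$, and obtain the estimates as before.

If $\Omega=-\Omega$, the construction commutes with $y\mapsto-y$. By the uniqueness in Theorem~\ref{thm:fixed}, an odd $F$ then gives an odd $\Phi_F$ and $m=0$. For odd $f$ we can thus apply Schauder's theorem among the odd fields.
\end{proof}

\section{The nonlinear terms}\label{sec:non}

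\begin{lem}\label{lem:smooth}
The map $\CN$ is real analytic from a neighborhood of zero in $\BX\times\BP\times\CR$ into $\BF^N\times\BB\times\BR^N\times\mathfrak{so}(N)$, and $\CN(0)=0$. Its derivative $\CL$ at zero has the components
\begin{align*}
\CL_1&=\pd_tv-\DV\bT(v,\pi)+1_{B'}m,&\CL_3&=\int_\BT\int_S\phi\,y,\\
\CL_2&=\bT(v,\pi)y-\sigma\bigl((\Delta_S+N-1)\phi\bigr)y,&\CL_4&=\CN_4.
\end{align*}
The same holds in the two-phase case, with $\jump{\bT(v,\pi)}$ in $\CL_2$.
\end{lem}

\begin{proof}
Products, inverses and real powers are analytic near the unit of a Banach algebra. So $r$, $\nabla r$, $K^{\pm1}$, $J^{-1}$ and $\omega^{-1}$ are analytic functions of $\phi$ with values in $\BA$. Hence $U$ is analytic with values in $\BE^N$, and by \eqref{emb} so is $\nabla_\Phi U$ with entries in $\BG\cap L_\infty$. Also $\pd_t\Phi=r^{1-N}\chi(\pd_t\phi)y$ is analytic with values in $\BF^N$.

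Consequently every term of $\CN_1$ is analytic into $\BF^N$, and the first term of $\CN_2$ is analytic into $\BG^N$. Formula \eqref{curv} makes sense on all of $B$ and defines an analytic map into $\BP$, since $\dv_S$ maps $\BA^N$ into $\BP$. The claim for $\CN_3$ and $\CN_4$ is clear.

At $\phi=0$ we have $K=I$. Up to quadratic terms, $r=\omega=1+\phi$ near $S$, and so $H+N-1=(\Delta_S+N-1)\phi$. This gives $\CL$. The argument applies equally on $\Omega_-$.
\end{proof}

\section{Periodic solutions of the linearized equations}

\begin{thm}\label{thm:lin}
In both the one-phase and the two-phase case, $\CL$ is an isomorphism.
\end{thm}

We quote the following result. For one phase it is due to Shibata and Shimizu \cite{SS}, and the form below is contained in \cite[Theorem 3.1]{Sh}. For two phases it is due to Maryani and Saito \cite[Section 2]{MS}. The solvability hypothesis in \cite{Sh,MS} concerns here the weak Dirichlet or Neumann problem for the Laplacian in a smooth bounded domain, so it is satisfied.

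\begin{thm}\label{thm:quoted}
Let $1<p,q<\infty$. There is $\gamma_0>0$ with the following property. If $F\in L_p(\BR,L_q(B)^N)$ and $G\in L_p(\BR,H^1_q(B)^N)\cap H^{1/2}_p(\BR,L_q(B)^N)$ vanish for $t$ outside a compact subset of $(0,\infty)$, then the problem
\[
\pd_tw-\DV\bT(w,\theta)=F,\quad\dv w=0\ \text{ in }B,\qquad\bT(w,\theta)y=G\ \text{ on }S,\qquad w|_{t=0}=0
\]
has a solution with $e^{-\gamma_0t}w\in L_p(\BR_+,H^2_q)\cap H^1_p(\BR_+,L_q)$ and $e^{-\gamma_0t}\theta\in L_p(\BR_+,H^1_q)$. The same holds in $B\cup\Omega_-$, with the pressure taken modulo constants, under the conditions $\jump{\bT(w,\theta)}y=G$ and $\jump w=0$ on $S$ and $w=0$ on $\pd\Omega$.
\end{thm}

\subsection{One-phase problem}

\begin{lem}\label{lem:stokes}
Let $\gamma=\gamma_0+1$. The operator
\[
\CS(z,\theta)=\bigl(\pd_tz+\gamma z-\DV\bT(z,\theta),\ \bT(z,\theta)y|_S\bigr)
\]
is an isomorphism of $\BV\times\BP$ onto $\BF^N\times\BB$.
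\end{lem}

\begin{proof}
The operator is bounded by \eqref{emb}. If $\CS(z,\theta)=0$, testing with $z$ over $B\times\BT$ gives $z=0$, and then $\theta=0$.

A boundary datum $hy$ with $h\in\BP$ can be absorbed in the pressure. So it remains to solve $\CS(z,\theta)=(F,G)$ for $G\in\BG^N$. Choose $\zeta\in C_0^\infty(0,\infty)$ with $\sum_{j\in\mathbb Z}\zeta(t+2\pi j)=1$. Let $(w,\theta_0)$ be the solution from Theorem~\ref{thm:quoted} for the data $e^{\gamma t}\zeta(F,G)$, extended by zero to $t<0$. Then $e^{-\gamma t}(w,\theta_0)$ solves the equations defining $\CS$ on $\BR$, with data $\zeta(F,G)$. Its norm on the $j$-th period is $O(e^{-2\pi j})$. The sum of its translates by $2\pi\mathbb Z$ therefore converges, and it is the required periodic solution.
\end{proof}

Put $d(x)=1-|x|$. A harmonic function $h$ in $B$ satisfies the interior estimate
\begin{equation}\label{grad}
|\nabla h(x_0)|\le C\,d(x_0)^{-N-1}\int_{|x-x_0|<d(x_0)/2}|h(x)|\,dx.
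\end{equation}
Thus $d|\nabla h|$ is dominated by the maximal function of $h$, and
\begin{equation}\label{weight}
\|d\,\nabla h\|_{L_q(B)}\le C\|h\|_{L_q(B)}.
\end{equation}
Recall also that $\Lambda h$ is harmonic.

\begin{lem}\label{lem:ray}
Let $\kappa>0$, and let $g\in L_p(\BT,H^2_q(B))$ be harmonic in $y$ with $g(0,t)=0$. Then $\pd_t\phi+\kappa\Lambda\phi=g$ has exactly one solution $\phi\in\BH$.
\end{lem}

\begin{proof}
Integrating along characteristics and using $\phi(0,t)=0$, we see that the only candidate is
\[
\phi(y,t)=\int_0^\infty g(e^{-\kappa s}y,t-s)\,ds.
\]
For $s\ge1$, the integrand and its $y$-derivatives of order at most three are bounded by $Ce^{-\kappa s}\|g(\cdot,t-s)\|_{L_q}$. This follows from interior estimates and $g(0,t)=0$. So the integral converges, is harmonic, vanishes at $y=0$, and solves the equation. It suffices to show $\phi\in L_p(\BT,H^3_q)$, since then $\pd_t\phi=g-\kappa\Lambda\phi\in L_p(\BT,H^2_q)$. Minkowski's inequality takes care of everything except
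\[
I(y,t)=\int_0^1|\nabla^3g(e^{-\kappa s}y,t-s)|\,ds.
\]
Apply \eqref{grad} to $h=\nabla^2g$ at $x_0=e^{-\kappa s}y$. We have $|y-x_0|\le d(x_0)$ and $s\le Cd(x_0)$. On the ball of integration, $d(x)$ is comparable to $d(x_0)$, and $|x-y|\le3d(x)$. Hence, for $\varphi\ge0$ extended by zero outside $B$, Fubini's theorem gives
\begin{align*}
\int_\BT\int_BI\varphi
&\le C\int_\BT\int_B\frac{|\nabla^2g(x,t)|}{d(x)^{N+1}}\int_0^{Cd(x)}\!\!\int_{|y-x|\le3d(x)}\varphi(y,t+s)\,dy\,ds\,dx\,dt\\
&\le C\int_\BT\int_B|\nabla^2g|\,M_tM_y\varphi,
\end{align*}
where $M_t$ and $M_y$ are the Hardy--Littlewood maximal operators in $t$ and in $y$. Both are bounded on $L_{p'}(\BT,L_{q'})$, the former by the vector-valued maximal inequality of Fefferman and Stein \cite{FS}. By duality, $I\in\BF$.
\end{proof}

The steady flow that carries the capillary stress is given, for harmonic $\phi$, by
\begin{align*}
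W[\phi]&=(|y|^2-1)\nabla(\Lambda+N)\phi-2(\Lambda\phi)y,\\
P[\phi]&=\bigl(4\Lambda^2+(6N-8)\Lambda+2N(N-2)\bigr)\phi.
\end{align*}

\begin{lem}\label{lem:lamb}
For harmonic $\phi\in H^3_q(B)$ we have $\|W[\phi]\|_{H^k_q}\le C\|\phi\|_{H^{k+1}_q}$ for $k=0,1,2$. Moreover, $\dv W=0$ and $\Delta W=\nabla P$ in $B$, and on $S$
\[
W=-2(\Lambda\phi)y,\qquad(\bD(W)-PI)y=4(\Delta_S\phi)y+E[\phi],
\]
where $E[\phi]=2N\nabla\phi-(4\Lambda\phi+2N(N-2)\phi)y$ is of first order.
\end{lem}

\begin{proof}
In $\nabla^kW$, the terms with $k+2$ derivatives of $\phi$ carry the factor $|y|^2-1$. So the estimate follows from \eqref{weight}.

By density it suffices to check the identities when $\phi$ is homogeneous of degree $j$. Then $W=(j+N)(|y|^2-1)\nabla\phi-2j\phi y$, and
\[
\dv W=2j(j+N)\phi-2j(j+N)\phi=0,\qquad
\Delta W=\bigl((j+N)(4j+2N-4)-4j\bigr)\nabla\phi=\nabla P.
\]
On $S$ we have $\bD(W)=2N(y\otimes\nabla\phi+\nabla\phi\otimes y)-4j\phi I$. Therefore
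\[
(\bD(W)-PI)y=2N\nabla\phi-\bigl(4j^2+(4N-4)j+2N(N-2)\bigr)\phi y.
\]
It remains to use $\Delta_S\phi=-j(j+N-2)\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin} for one phase]
\emph{Step 1: $\CL$ is Fredholm of index zero.} Let $c=\sigma/(4\mu)$ and
\[
\CJ(v,\phi,\pi)=(z,\theta)=\bigl(v-cW[\phi],\ \pi-c\mu P[\phi]\bigr).
\]
By Lemma~\ref{lem:lamb}, $\CJ$ maps $\BX\times\BP$ boundedly into $\BV\times\BP$. The condition $\pd_t\phi=v\cdot y$ on $S$ is equivalent to $\pd_t\phi+2c\Lambda\phi=g$ in $B$, where $g$ is the harmonic extension of $z\cdot y|_S$. For $z\in\BV$ we have $g\in L_p(\BT,H^2_q)$, and $g(0,t)=0$ because $\dv z=0$. By Lemma~\ref{lem:ray}, each $z\in\BV$ thus determines exactly one $\phi\in\BH$. So $\CJ$ is an isomorphism.

Since $4c\mu=\sigma$, Lemma~\ref{lem:lamb} gives
\[
(\CL_1,\CL_2)-\CS\CJ=\bigl(cW[\pd_t\phi]-\gamma z+1_{B'}m,\ \ c\mu E[\phi]-\sigma(N-1)\phi y\bigr).
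\]
The right side is a compact operator. Indeed, $\pd_t\phi$ is the harmonic extension of $v\cdot y|_S$, so
\[
\|W[\pd_t\phi]\|_\BF\le C\|\pd_t\phi\|_\BP\le C\|v\|_\BP,
\]
and $v,z,\phi,\nabla\phi$ are all controlled in $\BE\Subset\BG\subset\BP$. Now $\CS\CJ$ is an isomorphism, and $m$ and $(\CL_3,\CL_4)$ range over spaces of the same finite dimension. Hence $\CL$ has index zero.

\emph{Step 2: $\CL$ is injective.} Let $\CL(v,\phi,\pi,m)=0$. For $\eta\in\CR$, the function $\eta\cdot y$ is linear, so it lies in the kernel of $\Delta_S+N-1$. Testing $\CL_1=0$ with $\eta$ therefore gives
\[
\frac d{dt}\int_Bv\cdot\eta+\int_{B'}m\cdot\eta=0.
\]
Taking $\eta=m$ and integrating over $\BT$, we get $m=0$. Thus every $\int_Bv\cdot\eta$ is constant in time. Testing with $v$ gives
\[
\frac\mu2\int_\BT\int_B|\bD(v)|^2=\sigma\int_\BT\int_S\pd_t\phi\,(\Delta_S+N-1)\phi=0,
\]
because the last inner integral is a time derivative. Hence $v=b+Ay$, with $b$ and $A$ independent of $t$.

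Now $\pd_t\phi=b\cdot y$ and periodicity force $b=0$, while $\CL_4=0$ forces $A=0$. So $v=0$, $\pd_t\phi=0$ and $\nabla\pi=0$. The boundary condition reads $\sigma(\Delta_S+N-1)\phi=-\pi$. As $\int_S\phi=0$, we obtain $\pi=0$. Then $\phi$ is linear, and $\CL_3=0$ gives $\phi=0$.
\end{proof}

\subsection{Two-phase problem}

\begin{proof}[Proof of Theorem~\ref{thm:lin} for two phases]
Lemma~\ref{lem:stokes} holds with $\jump{\bT(z,\theta)}y$ as the boundary operator, by the same proof. We have to continue $W$ and $P$ to $\Omega_-$.

Let $\psi$ be the Kelvin transform of $-\phi(y)+(N-2)\int_0^1s^{N-3}\phi(sy)\,ds$. It is harmonic in $|y|>1$, and $\|\psi\|_{H^k_q(\Omega_-)}\le C\|\phi\|_{H^k_q(B)}$ for $0\le k\le3$. If $\phi$ is homogeneous of degree $j\ge1$, then $\psi=-\frac j{j+N-2}|y|^{2-N-2j}\phi$. Hence, in general,
\begin{equation}\label{psi}
\Lambda\psi=\Lambda\phi,\qquad\Delta_S\psi=-\Delta_S\phi-(N-2)\Lambda\phi\qquad\text{on }S.
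\end{equation}
The proof of Lemma~\ref{lem:lamb} allows negative degrees, so the lemma applies to $\psi$ in $\Omega_-$.

Define $(W,P)=(W[\phi],P[\phi])$ in $B$ and $(W,P)=(\chi W[\psi]-Z,\chi P[\psi])$ in $\Omega_-$. Here $Z$ is Bogovski\u\i's compactly supported solution \cite[Section III.3]{Ga} of $\dv Z=\nabla\chi\cdot W[\psi]$ in a fixed spherical shell whose closure lies in $\Omega_-$. It exists because the right side has integral $2\int_S\Lambda\phi=0$. Interior estimates give
\[
\|Z\|_{H^2_q}+\|\Delta W-\nabla P\|_{L_q(\Omega_-)}\le C\|\phi\|_{L_q(B)}.
\]
By \eqref{psi}, $W\in\BV$ for $\phi\in\BH$, and $\jump{\bT(W,\mu P)}y$ equals $4(\mu_++\mu_-)(\Delta_S\phi)y$ plus terms of first order in $\phi$ and $\psi$. These terms and $\Delta W-\nabla P$ are compact by \eqref{emb}. So Step~1 applies with $c=\sigma/(4\mu_++4\mu_-)$.

Suppose that $\CL(v,\phi,\pi,m)=0$, and test with $v$. The term containing $m$ drops out, since $\int_Bv=\int_S(v\cdot y)y=\frac d{dt}\int_S\phi y$ has mean zero. As before $\bD(v)=0$, so $v=0$ by the condition on $\pd\Omega$, and $\pd_t\phi=0$. Then $\nabla\pi=-m1_B$ in $B\cup\Omega_-$, and
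\[
\sigma(\Delta_S+N-1)\phi=-\jump\pi=m\cdot y+c_0(t)\qquad\text{on }S.
\]
The left side is orthogonal to all affine functions, so $m=0$ and $c_0=0$. Thus $\pi$ is a function of $t$ alone and $\phi$ is linear. Finally, $\CL_3=0$ gives $\phi=0$.
\end{proof}

\section{Completion of the proofs}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:smooth} and Theorem~\ref{thm:lin}, the inverse function theorem applies to $\CN$ at zero, in both the one-phase and the two-phase case.
\end{proof}

This completes the proofs of Theorems~\ref{thm:one} and~\ref{thm:two}. It remains to give the two counterexamples.

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Choose $\Psi\in C_0^\infty(\Omega)$ with $\Psi=x_2$ on $B_L$. The field $w=(\pd_2\Psi,-\pd_1\Psi,0,\dots,0)$ is solenoidal and equals $e_1$ on $B_L$. Let
\[
f=-\delta\mu_-\Delta w+\delta^2w\cdot\nabla w,\qquad\delta>0.
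\]
Suppose that there is a periodic solution with $\overline{\Omega_{+t}}\subset B_L$. Since $\nabla w=0$ on $B_L$, the field $z=u-\delta w$ satisfies
\[
\pd_tz+u\cdot\nabla z+\delta z\cdot\nabla w-\DV\bT(z,\fp)=0,\qquad\jump{\bT(z,\fp)}n_t=\sigma Hn_t.
\]
We test with $z$. As $\int_{\Gamma_t}Hn_t\cdot e_1=0$ and $\int_{\Gamma_t}HV_{\Gamma_t}=-\frac d{dt}|\Gamma_t|$, we obtain
\[
\frac d{dt}\Bigl(\frac12\int_\Omega|z|^2+\sigma|\Gamma_t|\Bigr)+\int_\Omega\frac\mu2|\bD(z)|^2=-\delta\int_\Omega(z\cdot\nabla w)\cdot z.
\]
Integrate over $\BT$. For small $\delta$, the inequalities of Korn and Poincar\'e in $H^1_0(\Omega)$ give $z=0$. But then the barycenter of the drop moves with the constant velocity $\delta e_1$, which contradicts periodicity.
\end{proof}

\begin{remark}\label{rem:D}
Theorem~\ref{thm:one} fails for $D=B$, even for compactly supported forces. For $1/2<s<1$ and small $\delta>0$, let
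\[
f=\delta\bigl(1_{B_s}-(2s)^N1_{B_{1/2}}\bigr)e_1+\delta(\cos t)1_{B_{1/2}}e_2.
\]
Then \eqref{orth} holds, and $\|f\|\le C\delta$ uniformly in $s$. A solution as in Theorem~\ref{thm:one} would satisfy $B_{1/2}\subset\Omega_t\subset B_2$. Taking $\eta=e_1$ in \eqref{balance} gives $\int_\BT|B_s\setminus\Omega_t|\,dt=0$. Since $|\Omega_t|=|B|$, it follows that $|\xi|\le C(1-s)$. Taking $\eta=e_2$ gives $\xi_2''=2^{-N}\delta\cos t$. These two conclusions are incompatible when $1-s$ is much smaller than $\delta$.
\end{remark}

\end{document}
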